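\documentclass[10pt,a4paper,leqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\newtheorem{remark}[prop]{Remark}

\newcommand{\F}{\mathbb F_2}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title[The number of Hantzsche--Wendt manifolds]{Factorially many Hantzsche--Wendt manifolds via binary towers, and asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct at least $(n-1)!/(4n)$ Hantzsche--Wendt manifolds in every odd dimension $n\geq 3$, improving the exponential lower bound of Miatello--Rossetti. We also prove that the number of generalised Hantzsche--Wendt manifolds of dimension $n$, in the sense of Rossetti--Szczepa\'nski, is $2^{n^2/2+O(n^{3/2}\log n)}$.
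\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{generalised Hantzsche--Wendt manifold} is a closed flat $n$-manifold with holonomy group $(\Z/2)^{n-1}$. The orientable ones, called \emph{Hantzsche--Wendt manifolds} after the $3$-dimensional example of \cite{HW}, exist only in odd dimensions and are rational homology spheres \cite{MR,RS}. This paper studies the growth of the two counting functions
\begin{align*}
h(n)&=\#\{\text{Hantzsche--Wendt manifolds of dimension } n\},\\
g(n)&=\#\{\text{generalised Hantzsche--Wendt manifolds of dimension } n\},
\end{align*}
where manifolds are counted up to diffeomorphism.

Our first theorem shows that $h(n)$ grows faster than any exponential.

\begin{thm}\label{thmA}
For every odd $n\geq 3$ one has
\[
h(n)\ \geq\ \frac{(n-1)!}{4n}.
\]
In particular $h(n)\geq n^{(1-o(1))n}$.
\end{thm}

The growth of $h(n)$ was first studied by Miatello and Rossetti, who found an exponential lower bound \cite[Thm.~2.8]{MR}. The first values are $h(3)=1$, $h(5)=2$ and $h(7)=62$, see \cite{MR7}. To our knowledge the exponential bound has not been improved, and later papers describe the growth as exponential \cite{GS,PS21}. Theorem~\ref{thmA} gives for instance $h(9)\geq 1120$ and $h(11)\geq 82473$. By the cohomological rigidity theorem of Popko and Szczepa\'nski \cite{PS16}, the manifolds being counted have pairwise non-isomorphic $\F$-cohomology rings.

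The proof is given in \S\,\ref{sec:towers}. We encode a manifold by $n$ pairs of vectors in $\F^{n+1}$ such that every choice of one vector from each pair is linearly independent. This is dual to the usual description by matrices \cite{MR,PS16}. We add the pairs one at a time, keeping a list of vectors that lie outside the span of every such choice. Each step selects two vectors from the list and adds two new ones, while all the old ones remain available. The number of options therefore grows linearly from step to step.

\smallbreak
Without the orientability condition we determine the leading term of the logarithm. Our second theorem is proved in \S\,\ref{sec:asymptotics}.

\begin{thm}\label{thmB}
As $n\to\infty$,
\[
\log_2 g(n)=\frac{n^2}{2}+O\bigl(n^{3/2}\log n\bigr).
\]
\end{thm}

The new part is the upper bound, for which a direct count of the defining data gives only $n^2+O(n)$. The lower bound comes from triangular matrices, as in the work of Kamishima and Masuda on real Bott manifolds \cite{KM}, and we include its short proof.

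We do not determine the order of $\log h(n)$. The two theorems place it between $(1-o(1))\,n\log n$ and $O(n^2)$, and we leave open whether the lower bound is sharp.

\section{Background material}\label{sec:background}

\subsection{Flat manifolds and diagonal groups}

A closed flat $n$-manifold is a quotient $\R^n/\Gamma$, where $\Gamma$ is a \emph{Bieberbach group}: a discrete, cocompact, torsion-free group of isometries. The translations in $\Gamma$ form a lattice, and the linear parts of its elements form the holonomy group. By Bieberbach's theorems, two closed flat manifolds are diffeomorphic if and only if their groups are conjugate by an affine map \cite{Charlap}. Throughout, $n\geq 2$. We need one structural result.

\begin{prop}[{\cite[\S\,3]{RS}}]\label{prop:diagonal}
Let $\Gamma$ be an $n$-dimensional Bieberbach group with holonomy group $(\Z/2)^{n-1}$. Then its lattice has a basis in which the holonomy group acts by diagonal matrices.
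\end{prop}

Let $D$ be the group of maps $x\mapsto \pm x+b$ of the real line with $b\in\frac12\Z$. It is generated by the reflections $r(x)=-x$ and $r'(x)=\frac12-x$. We identify $D/\Z$ with $\F^2$ by sending $r$ to $(1,0)$ and $r'$ to $(0,1)$. These two classes consist of reflections, and the class $(1,1)$ consists of the translations by elements of $\frac12+\Z$.

Let $\pi\colon D^n\to(\F^2)^n$ be the quotient map. For a subspace $V\subset(\F^2)^n$, set
\[
\Gamma_V=\pi^{-1}(V).
\]
This group contains $\Z^n$ with finite index, so it is discrete and cocompact.

\begin{lemma}\label{lem:normal}
Every group as in Proposition~\ref{prop:diagonal} is affinely conjugate to a group $\Gamma_V$ whose lattice is $\Z^n$.
\end{lemma}

\begin{proof}
In the basis of Proposition~\ref{prop:diagonal}, the lattice is $\Z^n$ and $\Gamma$ acts on each coordinate separately. Let $\Gamma_j$ be the group induced on the $j$-th coordinate. The square of every element of $\Gamma$ lies in $\Z^n$, so the translations in $\Gamma_j$ lie in $\frac12\Z$. If $\Gamma_j$ contains a reflection, move the origin so that this reflection is $r$. Every other reflection in $\Gamma_j$ is then the product of $r$ and a translation in $\Gamma_j$. Hence $\Z^n\subset\Gamma\subset D^n$.
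\end{proof}

\subsection{Configurations of pairs}

Given $V\subset(\F^2)^n$, put $U=(\F^2)^n/V$, and let $a_j,b_j\in U$ be the images of the two basis vectors of the $j$-th factor. Thus
\begin{equation}\label{eq:relations}
V=\Bigl\{(u_j,v_j)_{j=1}^n \ \Big|\ \sum_j (u_ja_j+v_jb_j)=0\Bigr\}.
\end{equation}
Conversely, any $n$ ordered pairs spanning an $\F$-vector space define a subspace $V$ by \eqref{eq:relations}. We call $\delta_j=a_j+b_j$ the \emph{direction} of the $j$-th pair. A \emph{transversal} is a family $(t_1,\dots,t_n)$ with $t_j\in\{a_j,b_j\}$.

\begin{definition}\label{def:admissible}
The subspace $V$, or its configuration of pairs, is \emph{admissible} if
\begin{enumerate}
\item every transversal is linearly independent,
\item the directions $\delta_1,\dots,\delta_n$ are linearly independent,
\item $\dim U=n+1$.
\end{enumerate}
It is \emph{oriented} if some linear form on $U$ takes the value $1$ on all the $a_j$ and $b_j$. Two subspaces are \emph{equivalent} if they differ by a permutation of the pairs and by exchanges $a_j\leftrightarrow b_j$.
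\end{definition}

The following dictionary is a reformulation of the matrix descriptions in \cite{MR,RS,PS16}.

\begin{prop}\label{prop:dictionary}
The assignment $V\mapsto\R^n/\Gamma_V$ induces a bijection between equivalence classes of admissible subspaces and diffeomorphism classes of generalised Hantzsche--Wendt $n$-manifolds. The manifold is orientable if and only if $V$ is oriented.
\end{prop}

\begin{proof}
Let $w\in V$ be nonzero. If some coordinate of $w$ is $(1,1)$, every lift of $w$ to $\Gamma_V$ has infinite order. Otherwise $w$ has a lift which is the identity or a reflection in each coordinate, and this lift has order $2$. By \eqref{eq:relations}, the elements of $V$ with no coordinate $(1,1)$ are exactly the linear relations within transversals. Hence $\Gamma_V$ is torsion-free if and only if (1) holds.

Put $y_j=u_j+v_j$. A lift of $(u_j,v_j)_j$ has linear part $\operatorname{diag}((-1)^{y_j})$. The kernel of $y=(y_1,\dots,y_n)\colon V\to\F^n$ consists of the linear relations among the directions. So the lattice of $\Gamma_V$ is $\Z^n$ if and only if (2) holds. In that case the holonomy group is isomorphic to $V$, and it has rank $n-1$ if and only if (3) holds. The manifold is orientable if and only if $\sum_jy_j$ vanishes on $V$, that is, descends to $U$. This says that $V$ is oriented.

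By Lemma~\ref{lem:normal}, it remains to decide when two admissible subspaces give conjugate groups. Permutations of the pairs are induced by permutations of the coordinates. The exchange $a_j\leftrightarrow b_j$ is induced by translating the $j$-th coordinate by $1/4$. Thus equivalent subspaces give conjugate groups.

Conversely, suppose that $x\mapsto Lx+c$ conjugates $\Gamma_V$ to $\Gamma_{V'}$. The image $y(V)$ is a hyperplane $\sum_{j\in S}y_j=0$. It does not contain $(1,\dots,1)$, since an isometry with linear part $-1$ has order $2$. Hence $|S|$ is odd, and in particular no relation $y_i=y_j$ with $i\neq j$ holds on $V$. The holonomy group therefore acts on the coordinate axes by distinct characters, and the same is true for $V'$. So $L$ permutes the axes. As it also preserves $\Z^n$, it is a signed permutation matrix.

Changing the sign of a coordinate acts trivially on $D/\Z$. After permuting the pairs we may thus assume $L=1$. Conjugation by $x\mapsto x+c_j$ fixes translations and sends $x\mapsto -x+b$ to $x\mapsto-x+b+2c_j$. If $\Gamma_V$ induces no reflection on the $j$-th coordinate, this has no effect. If it does, then $2c_j\in\frac12\Z$, and the classes $(1,0)$ and $(0,1)$ are either fixed or exchanged. Hence $V'$ is equivalent to $V$.
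\end{proof}

\section{Hantzsche--Wendt manifolds from binary towers}\label{sec:towers}

\subsection{Towers and free vectors}

Fix a $2$-dimensional $\F$-vector space $U_0$ with basis $\delta_1,\delta_2$, and form the chain
\[
U_0\subset U_1\subset U_2\subset\cdots,\qquad U_k=U_{k-1}\oplus\F\, a_k .
\]
Let $\chi$ be the linear form which vanishes on $U_0$ and takes the value $1$ on every $a_k$. A vector $p$ is \emph{even} if $\chi(p)=0$ and \emph{odd} otherwise.

\begin{definition}
A \emph{tower} of height $m$ is a sequence of pairs $(a_k,b_k)$, $1\leq k\leq m$, with $b_k=a_k+\delta_k$, where for $k\geq3$ the direction $\delta_k$ is an even vector in $U_{k-1}\setminus U_{k-2}$.

A vector $p\in U_k$ is \emph{free at level $k$} if it lies in the span of no transversal of the first $k$ pairs. At level $0$ this means $p\neq0$.
\end{definition}

In a tower, $a_k$ and $b_k$ are odd and lie in $U_k\setminus U_{k-1}$. Hence every transversal is linearly independent. The directions are linearly independent as well, by the condition on $\delta_k$. For $k\geq2$, the first $k$ pairs span $U_k$, which has dimension $k+2$.

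\begin{lemma}\label{lem:free}
Let $p\in U_{k-1}$ be free at level $k-1$.
\begin{enumerate}
\item The vector $p$ is free at level $k$.
\item If $p+\delta_k$ is also free at level $k-1$, then $a_k+p$ is free at level $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(t_1,\dots,t_k)$ be a transversal and let $W$ be the span of $t_1,\dots,t_{k-1}$. The span of the whole transversal is $W\cup(t_k+W)$, where $W\subset U_{k-1}$ and $t_k+W$ is disjoint from $U_{k-1}$. If this span contains $p$, then $p\in W$. If it contains $a_k+p$, then $W$ contains $t_k+a_k+p$, which is $p$ or $p+\delta_k$. Both conclusions contradict the respective hypotheses.
\end{proof}

\subsection{Recovering the order of the pairs}

The next lemma will show that few of our configurations are equivalent to one another.

\begin{lemma}\label{lem:order}
Let $m\geq2$. The order of the pairs in a tower of height $m$ is determined, up to exchanging the first two pairs, by the abstract vector space $U_m$ together with the unordered set of unordered pairs $\{a_k,b_k\}$.
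\end{lemma}

\begin{proof}
There is nothing to prove for $m=2$, so let $m\geq 3$. A linear form on $U_m$ is constant on each pair if and only if it kills $\delta_1,\dots,\delta_m$. Such forms make up a space of dimension $(m+2)-m=2$. Let $\xi$ be the form with kernel $U_{m-1}$. Then the four forms in question are
\[
0,\qquad \xi,\qquad \chi+\xi,\qquad \chi,
\]
and they take the value $1$ on exactly $0$, $1$, $m-1$ and $m$ pairs respectively. Since $m\geq3$, only $\xi$ singles out one pair, and this is the $m$-th pair. The remaining pairs span $U_{m-1}$, and we conclude by induction.
\end{proof}

\subsection{Counting via towers}

We now prove Theorem~\ref{thmA}. Together with the tower we construct two-element sets $I_k\subset U_{k-1}$, consisting of vectors of equal parity whose sum is $\delta_k$, and we put
\[
O_0=U_0\setminus\{0\},\qquad O_k=a_k+I_k\subset U_k\setminus U_{k-1}\quad(k\geq1).
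\]
The sets $O_k$ are pairwise disjoint. For $k\geq 1$, the two elements of $O_k$ have sum $\delta_k$, and their parity is opposite to that of $I_k$.

Start with
\[
I_1=\{\delta_2,\ \delta_1+\delta_2\},\qquad I_2=\{\delta_1,\ \delta_1+\delta_2\}.
\]
For $k\geq3$, let $P_k$ be the set of elements of $O_0\cup\dots\cup O_{k-2}$ having the same parity as $O_{k-1}$. Choose
\begin{equation}\label{eq:choice}
q_k\in O_{k-1},\quad p_k\in P_k,\qquad\text{and set}\qquad I_k=\{q_k,p_k\},\quad \delta_k=q_k+p_k .
\end{equation}
Then $\delta_k$ is even and lies in $U_{k-1}\setminus U_{k-2}$, so we obtain a tower. Since $I_k\subset O_0\cup\dots\cup O_{k-1}$ for all $k\geq 1$, Lemma~\ref{lem:free} gives by induction that
\begin{equation}\label{eq:allfree}
\text{every element of } O_0\cup\dots\cup O_k \text{ is free at level } k.
\end{equation}

\begin{lemma}\label{lem:choices}
Let $k\geq3$. Whatever the earlier choices, there are exactly $2(k-1)$ choices in \eqref{eq:choice}, and they give distinct directions $\delta_k$. The elements of $I_k$ are odd if and only if $k$ is odd.
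\end{lemma}

\begin{proof}
The set $O_0$ is even, the sets $O_1$ and $O_2$ are odd, and from $O_2$ on the parities alternate. This proves the last assertion. It also gives
\[
P_3=O_1,\qquad P_4=O_0,\qquad P_{k}=P_{k-2}\sqcup O_{k-3}\quad(k\geq5).
\]
Thus $|P_k|=k-1$, and $P_k\subset U_{k-3}$ for $k\geq4$.

Suppose that two different choices $(q,p)$ and $(q',p')$ have the same sum. Then $q\neq q'$, so
\[
p+p'=q+q'=\delta_{k-1}.
\]
For $k=3$ this is impossible, because the two elements of $P_3=O_1$ have sum $\delta_1\neq\delta_2$. For $k\geq4$ it is impossible because $p+p'\in U_{k-3}$, whereas $\delta_{k-1}\notin U_{k-3}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $n\geq3$ be odd. Make the choices \eqref{eq:choice} for $3\leq k\leq n$. Keep the tower of height $n-1$, and take as the $n$-th pair the set $I_n\subset U_{n-1}$ itself, in either order.

These $n$ pairs span $U_{n-1}$, which has dimension $n+1$. Both elements of $I_n$ are free at level $n-1$ by \eqref{eq:allfree}, so every transversal is linearly independent. The directions are linearly independent, because $\delta_1,\dots,\delta_{n-1}$ are independent vectors of $U_{n-2}$ and $\delta_n\notin U_{n-2}$. The configuration is therefore admissible. By Lemma~\ref{lem:choices} all its vectors are odd, so it is oriented.

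Let $\mathcal V$ be the set of subspaces \eqref{eq:relations} obtained in this way. The vectors
\[
a_1,\ b_1,\ a_2,\ b_2,\ a_3,\ a_4,\ \dots,\ a_{n-1}
\]
form a basis of $U_{n-1}$ which does not depend on the choices. The subspace $V$ determines the coordinates, in this basis, of all the other vectors of the configuration. It thus determines $\delta_3,\dots,\delta_n$ and the order of the last pair. By Lemma~\ref{lem:choices},
\[
|\mathcal V|=2\prod_{k=3}^n 2(k-1)=2^{n-1}(n-1)!.
\]

Now fix $V\in\mathcal V$, and consider the relabellings of its configuration that again give an element of $\mathcal V$. There are at most $n$ possibilities for the pair that is placed last. The other pairs must then form a tower, so by Lemma~\ref{lem:order} there are at most two possibilities for their order. Finally there are $2^n$ ways to order the vectors within the pairs. Hence every equivalence class contains at most $2^{n+1}n$ elements of $\mathcal V$. Proposition~\ref{prop:dictionary} yields
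\[
h(n)\ \geq\ \frac{2^{n-1}(n-1)!}{2^{n+1}n}\ =\ \frac{(n-1)!}{4n}.\qedhere
\]
\end{proof}

\begin{example}
For $n=3$, the choice $I_3=\{a_2+\delta_1,\ a_1+\delta_2\}$ gives the three pairs
\[
(a_1,b_1),\qquad (a_2,b_2),\qquad (a_1+b_1+a_2,\ a_1+a_2+b_2)
\]
in $\F^4$. The associated manifold is the original one of Hantzsche and Wendt.
\end{example}

\begin{remark}
The parity of $n$ was used only to obtain orientability. For even $n\geq 4$ the last pair is even, so the unique linear relation among the $y_j$ on $V$ is $y_1+\dots+y_{n-1}=0$. No $y_j$ vanishes on $V$, and so the holonomy group fixes no nonzero vector. Thus in every dimension $n\geq3$ there are at least $(n-1)!/(4n)$ generalised Hantzsche--Wendt manifolds with first Betti number zero.
\end{remark}

\section{Generalised Hantzsche--Wendt manifolds and asymptotics}\label{sec:asymptotics}

In \S\,\ref{sub:matrices} we attach to an admissible configuration a binary matrix satisfying a condition on its $4\times4$ principal submatrices, and we bound the number of such matrices in Proposition~\ref{prop:count}. We derive Theorem~\ref{thmB} from this bound in \S\,\ref{sub:deduce}, and prove the bound in \S\,\ref{sub:proof}.

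\subsection{The matrix of a configuration}\label{sub:matrices}

\begin{definition}
Let $c\in\F^n$. A matrix $M=(m_{ij})\in\F^{n\times n}$ is \emph{$c$-good} if, for every four-element set $T\subset\{1,\dots,n\}$ with $\sum_{j\in T}c_j=0$, there is an $i\in T$ such that $\sum_{j\in T}m_{ij}=0$.
\end{definition}

In an admissible configuration, $a_1,\dots,a_n$ are linearly independent. Complete them to a basis of $U$ by a vector $e$, and write
\begin{equation}\label{eq:matrix}
\delta_j=\sum_{i=1}^n m_{ij}a_i+c_je .
\end{equation}
The pair $(M,c)$ determines $V$.

\begin{lemma}\label{lem:good}
The matrix $M$ in \eqref{eq:matrix} is $c$-good.
\end{lemma}

\begin{proof}
Suppose that $T$ violates the condition. In the vector $\sum_{j\in T}b_j$, the coefficient of $e$ is $\sum_{j\in T}c_j=0$, and for $i\in T$ the coefficient of $a_i$ is $1+\sum_{j\in T}m_{ij}=0$. So this vector lies in the span of the $a_i$ with $i\notin T$. This is a nontrivial linear relation in a transversal, which is impossible.
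\end{proof}

Let $N(n)$ be the maximum, over $c\in\F^n$, of the number of $c$-good matrices.

\begin{prop}\label{prop:count}
As $n\to\infty$, one has $\log_2N(n)\leq\binom n2+O(n^{3/2}\log n)$.
\end{prop}

\subsection{Deducing Theorem~\ref{thmB}}\label{sub:deduce}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Proposition~\ref{prop:dictionary} and Lemma~\ref{lem:good} we have $g(n)\leq2^nN(n)$. The upper bound follows from Proposition~\ref{prop:count}.

For the lower bound, let $U$ have basis $e_0,\dots,e_n$, and put
\[
a_j=e_j,\qquad \delta_j=e_{j-1}+\sum_{0\leq i<j-1}\gamma_{ij}e_i,\qquad b_j=a_j+\delta_j\qquad(1\leq j\leq n),
\]
with arbitrary $\gamma_{ij}\in\F$. Both $a_j$ and $b_j$ have leading term $e_j$, and $\delta_j$ has leading term $e_{j-1}$. Moreover $\delta_1,a_1,\dots,a_n$ is the given basis of $U$. Hence the configuration is admissible, and its subspace $V$ determines the $\binom n2$ coefficients $\gamma_{ij}$. An equivalence class contains at most $2^nn!$ subspaces, so
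\[
\log_2g(n)\geq\binom n2-n-\log_2n!=\frac{n^2}{2}-O(n\log n).\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{prop:count}}\label{sub:proof}

We follow the strategy of bounding a hereditary class through the patterns it can realise freely, as in the work of Alekseev on graphs \cite{Alekseev}. Each pair of entries $(m_{ij},m_{ji})$ has four possible values, and we show that only few pairs can range independently over three of them.

\subsubsection{A shattering inequality}

Let $E$ be a finite set and let $\mathcal F\subset(\F^2)^E$. A \emph{box} is a subset $F\subset E$, called its \emph{support}, together with a three-element set $T_f\subset\F^2$ for each $f\in F$. We say that $\mathcal F$ \emph{shatters} the box if every element of $\prod_{f\in F}T_f$ is the restriction of an element of $\mathcal F$. The box with empty support is shattered if and only if $\mathcal F\neq\emptyset$.

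The next lemma is a version of the Sauer--Shelah lemma for larger alphabets; compare \cite{DSS}.

\begin{lemma}\label{lem:shatter}
If every box shattered by $\mathcal F$ has support of size at most $d$, then
\[
|\mathcal F|\leq2^{|E|}\,(2|E|+1)^d .
\]
\end{lemma}

\begin{proof}
We first prove, for every family $\mathcal F$ and by induction on $|E|$, that
\begin{equation}\label{eq:boxes}
|\mathcal F|\leq\sum_{\text{shattered boxes}}2^{|E|-|F|},
\end{equation}
where $F$ denotes the support of the box. This is clear for $E=\emptyset$. Otherwise choose $f\in E$, and let $\mathcal F'$ be the restriction of $\mathcal F$ to $E\setminus\{f\}$. For a three-element set $T\subset\F^2$, let $\mathcal F_T$ be the set of $x\in\mathcal F'$ such that $(x,t)\in\mathcal F$ for all $t\in T$. An element of $\mathcal F'$ with exactly $s$ extensions in $\mathcal F$ belongs to $\binom s3$ of the sets $\mathcal F_T$. Since $s\leq2+\binom s3$ for $1\leq s\leq4$, we get
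\[
|\mathcal F|\leq2|\mathcal F'|+\sum_T|\mathcal F_T| .
\]
A box shattered by $\mathcal F'$ is shattered by $\mathcal F$. A box shattered by $\mathcal F_T$ gives a box shattered by $\mathcal F$ once we add $f$ to its support, with $T_f=T$. The boxes obtained in these ways are all distinct, so the induction hypothesis gives \eqref{eq:boxes}.

There are $4^{|F|}$ boxes with support $F$. Therefore
\[
|\mathcal F|\leq2^{|E|}\sum_{i\leq d}\binom{|E|}{i}2^i\leq2^{|E|}(2|E|+1)^d.\qedhere
\]
\end{proof}

\subsubsection{Off-diagonal blocks}

Fix $c\in\F^n$, a partition $\{1,\dots,n\}=A\sqcup B$, and binary matrices indexed by $A\times A$ and $B\times B$. Let $\mathcal F$ be the set of $c$-good matrices with these two diagonal blocks. We regard $\mathcal F$ as a subset of $(\F^2)^{A\times B}$ by recording $(m_{ij},m_{ji})$ at the position $(i,j)$.

\begin{lemma}\label{lem:support}
The support $F$ of a box shattered by $\mathcal F$ has at most $8n^{3/2}$ elements.
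\end{lemma}

\begin{proof}
View $F$ as a bipartite graph on $A\sqcup B$. We claim that it contains no $4$-cycle $\{i,i'\}\times\{j,j'\}$ with $c_i=c_{i'}$ and $c_j=c_{j'}$.

Suppose that it does, and put $T=\{i,i',j,j'\}$. Then $c$ sums to zero over $T$. For each edge $f$ of the cycle we can write
\[
T_f=\{z_f,\ z_f+(1,0),\ z_f+(0,1)\},
\]
because every three-element subset of $\F^2$ has this form. Give each edge the value $z_f$. Together with the diagonal blocks, this specifies a $T\times T$ matrix.

Orient the cycle, and assign to each vertex the edge leaving it. One of the two entries recorded by that edge lies in the row of the vertex. If this row of the $T\times T$ matrix has sum $0$, change that entry. This affects no other row. Each edge has at most one of its entries changed, so its value stays in $T_f$. After these changes all four rows have sum $1$. Since the box is shattered, the resulting matrix is the $T\times T$ submatrix of an element of $\mathcal F$. That element is not $c$-good, a contradiction. This proves the claim.

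Split $A$ and $B$ according to the value of $c$. By the claim, $F$ is a union of four bipartite graphs without $4$-cycles, each with parts of size at most $n$. By the K\H{o}v\'ari--S\'os--Tur\'an bound \cite{KST}, such a graph has at most $n^{3/2}+n\leq2n^{3/2}$ edges.
\end{proof}

\subsubsection{Recursion}

The diagonal blocks of a $c$-good matrix are good for the restrictions of $c$. For $n\geq2$, take $|A|=\lfloor n/2\rfloor$ and $|B|=\lceil n/2\rceil$. Lemmas~\ref{lem:shatter} and~\ref{lem:support} give
\[
N(n)\leq N(|A|)\,N(|B|)\,2^{|A||B|}\,(n^2+1)^{8n^{3/2}}.
\]
Set $R(n)=\log_2N(n)-\binom n2$. Since $\binom n2=\binom{|A|}2+\binom{|B|}2+|A||B|$, we obtain
\[
R(n)\leq R(\lfloor n/2\rfloor)+R(\lceil n/2\rceil)+8n^{3/2}\log_2(n^2+1),\qquad R(1)=1.
\]
Iterate this inequality. At depth $d$ there are at most $2^d$ blocks of size at least $2$, and each has size at most $2n/2^d$. At the end there are $n$ blocks of size $1$. Hence
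\[
R(n)\leq n+8\log_2(n^2+1)\sum_{d\geq0}2^d\Bigl(\frac{2n}{2^d}\Bigr)^{3/2}=O\bigl(n^{3/2}\log n\bigr).
\]
This proves Proposition~\ref{prop:count}.\qed

\end{document}
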